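# A short proof of the Hölder estimate of Barles, Chasseigne and Imbert

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the interior Hölder estimate of Barles, Chasseigne and Imbert for fully nonlinear elliptic integro-differential equations. One argument covers both of their main theorems and reaches every admissible exponent without a bootstrap. The only results quoted are Alexandrov's theorem and Jensen's lemma on semiconvex functions.

## 1. Introduction

Barles, Chasseigne and Imbert [BCI] proved interior Hölder estimates for bounded viscosity solutions of

$$F(x,u,Du,D^2u,\mathcal I[x,u])=0\quad\text{in }\Omega\subset\mathbb R^N. \tag{1}$$

At each point, ellipticity may come either from the second-order term or from the nonlocal term, which has order $\beta\in(0,2)$. Their Theorem 1 treats $x$-dependent Lévy measures, and their Theorem 2 treats Lévy–Itô operators. They use the doubling method of Ishii and Lions [IL].

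Later work obtains Lipschitz bounds by the same method under stronger assumptions on the data: see [BCCI] for $\beta>1$, [CGT] for $\beta=1$, and [CLLT] for coercive Hamiltonians. Related coupling arguments treat linear operators [LW, P]. These results do not contain the theorems of [BCI], and the original proof is the simplest one I know in that generality.

**What is new.** We keep the doubled function of [IL, BCI], and the idea from [BCI] that jumps nearly parallel to $x-y$ give the good nonlocal term. The rest is simplified in three ways.

1. **No bootstrap.** To absorb the gradient terms, the penalty $L|x-y|^\alpha$ must be small at the maximum point. In [BCI] the theorem is first proved for small $\alpha$, with the dependence of the constants on $\alpha$ tracked. The argument is then repeated using the resulting modulus of continuity. We choose $L$ by the pigeonhole principle, which makes the penalty small at once.

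2. **One nonlocal estimate.** The proof in [BCI] splits the integrals into four regions and decomposes $\mu_x,\mu_y$ into a common part and two remainders. A second set of estimates handles Lévy–Itô operators, and [BCCI] also treats the two classes separately. We truncate the integrands instead, and one inequality covers both classes.

3. **No matrix convolution.** The proof in [BCI] quotes the nonlocal Jensen–Ishii lemma of [BI] and then modifies its matrices by a further convolution, computed in an appendix. We obtain the required matrices directly from the elementary inequality (7). The lemma we need is proved in full.

The proof also shows that one hypothesis of [BCI, Theorem 2] is unnecessary (Section 5).

The inequality behind item 1 is the one used in comparison proofs to show that the penalty tends to zero [CIL, Section 3]. Here we use it quantitatively, in the spirit of Struwe's monotonicity trick. The lemma in Section 3 is a variant of those in [JK, BI], and its proof follows the sup-convolution argument of [CIL, Appendix].

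## 2. Statement

Let $\Omega$ be open. Write $B_r$ for the open ball of radius $r$ about $0$, and $B=B_1$. A *modulus* is a nonnegative function that tends to $0$ at $0$. For a unit vector $e$ and $\varpi>0$, put

$$Q_\varpi(h)=|h|^2-(1+\varpi)(e\cdot h)^2=|h_\perp|^2-\varpi(e\cdot h)^2,$$

where $h_\perp$ is the component of $h$ orthogonal to $e$.

**The operator.** We allow both the measures and the jumps to depend on $x$:

$$\mathcal I[x,u]=\int_{\mathbb R^N}\big(u(x+j(x,z))-u(x)-Du(x)\cdot j(x,z)\,\mathbf 1_B(z)\big)\,\mu_x(dz). \tag{2}$$

Here $\mu_x$ is a nonnegative Borel measure and $j(x,\cdot)$ is a Borel map. We assume that there are $\beta\in(0,2)$, $\theta\in(0,1]$, $C_0\ge1$ and a modulus $\omega$ such that the following hold for $x,y\in\Omega$ with $t=|x-y|<1$.

**(A1)** $C_0^{-1}|z|\le|j(x,z)|\le C_0|z|$ and $|j(x,z)-j(y,z)|\le C_0t^\theta|z|$.

**(A2)** $\int\min(|z|^2,1)\,d\mu_x\le C_0$.

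**(A3)** For each $\eta\in(0,1)$ there is $c(\eta)>0$, independent of $x$, such that for all unit vectors $e$ and all $\delta\in(0,1)$,

$$\int_{\{|j|\le\delta,\ |e\cdot j|\ge(1-\eta)|j|\}}|j|^2\,d\mu_x\ge c(\eta)\,\delta^{2-\beta},\qquad j=j(x,z).$$

**(A4)** $\int_B|z|^2\,d|\mu_x-\mu_y|\le\omega(t)$ and $\int_B\min(|z|^2,t|z|)\,d|\mu_x-\mu_y|\le\omega(t)\,t^{2-\beta}$.

**The nonlinearity.** The function $F$ is continuous and nonincreasing in its last two arguments. It satisfies the ellipticity-growth condition of [BCI], which we write with $m$ in place of their $1/\bar\varepsilon$. Fix $k,C_F\ge0$, $\tau\in(0,1]$, and functions $\Lambda_1,\Lambda_2\ge0$ on $\Omega$ with $\Lambda_1+\Lambda_2>0$.

**(H)** For each $R>0$ there are $r_0\in(0,1)$, $m_0>0$, a modulus $\omega_F$ and a function $\chi\ge0$ with the following property. Let $x,y\in\Omega$ with $t=|x-y|\le r_0$. Let $|v|,|v'|,|q|\le R$, $p\in\mathbb R^N$ and $l_1\le l_2$. Suppose that, for some $m>m_0$, $\varpi\in(0,\frac13)$, $\sigma>0$ and unit vector $e$, the symmetric matrices $X,Y$ satisfy

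$$-4m(|\xi|^2+|\zeta|^2)\le X\xi\cdot\xi-Y\zeta\cdot\zeta\le2mQ_\varpi(\xi-\zeta)+\sigma|\xi|^2\quad\text{for all }\xi,\zeta. \tag{3}$$

Then

$$F(y,v',p,Y,l_2)-F(x,v,p+q,X,l_1)\le\Lambda_1(x)H_1+\Lambda_2(x)H_2,$$

where

$$\begin{aligned}
H_1&=\operatorname{Tr}(X-Y)+m\,\omega_F(t)+t^\tau|p|^{2+\tau}+|p|^2+\chi(\sigma),\\
H_2&=l_1-l_2+m\,t^{2\theta}+t^\tau|p|^{k+\tau}+C_F|p|^k+\chi(\sigma).
\end{aligned}$$

We use (H) for only one value of $R$, so its exponents may also depend on $R$, as in [BCI].

**Solutions.** A bounded continuous $u:\mathbb R^N\to\mathbb R$ is a *subsolution* if, whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum at $x\in\Omega$,

$$F(x,u(x),D\phi(x),D^2\phi(x),l_\delta)\le0\quad\text{for all small }\delta>0.$$

Here $l_\delta$ is the integral (2) with $Du(x)$ replaced by $D\phi(x)$, and with $u$ replaced by $\phi$ for $|z|<\delta$. *Supersolutions* are defined with local minima and the reverse inequality. A *solution* is both.

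**Theorem.** *Assume (A1)–(A4) and (H), with $\theta>1-\beta/2$ and with either $k<\beta$ or $k=\beta>1$. Put $\gamma=k$ if $C_F>0$, and $\gamma=k+\tau$ if $C_F=0$. Let $\alpha\in(0,1)$ satisfy*

$$\alpha\le\beta,\qquad\alpha(1-\gamma)\le\beta-k. \tag{4}$$

*Let $u$ be a bounded continuous solution of (1), and let $\rho>0$. Then*

$$|u(x_0)-u(y_0)|\le C|x_0-y_0|^\alpha$$

*whenever $x_0+B_{2\rho}$ and $y_0+B_{2\rho}$ lie in $\Omega$. The constant $C$ depends only on $N$, $\alpha$, $\rho$, $\|u\|_\infty$ and the constants and functions in the hypotheses.*

In particular, (4) allows:

- **(a)** every $\alpha<1$, if $\beta\ge1$;
- **(b)** every $\alpha\le\frac{\beta-k}{1-k}$, if $\beta<1$;
- **(c)** $\alpha=\beta$, if $\beta<1$, $C_F=0$ and $\tau\ge k(\beta^{-1}-1)$.

## 3. The viscosity inequalities

Let $u$ be a bounded continuous solution. Write

$$\Delta_{x,p}(h)=u(x+h)-u(x)-p\cdot h,\qquad T=2C_0\|u\|_\infty .$$

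By (A2), the part of (2) over $|z|\ge1$ has absolute value at most $T$.

We use the following standard fact. It is Alexandrov's theorem combined with Jensen's lemma, applied to $w-|\cdot|^4$; see [CIL, Theorem A.2, Lemma A.3 and the proof of Lemma A.4].

**(AJ)** *If $w$ is semiconvex on a Euclidean space and has a maximum at $0$, then there are points tending to $0$ at which $w$ is twice differentiable, along which $Dw\to0$ and $D^2w$ converges to a matrix $\le0$.*

**Lemma.** *Let $x,y\in\Omega$, $p,q\in\mathbb R^N$, $m,K,r>0$ and $\varpi\in(0,\frac13)$. Suppose that $U(h)=\Delta_{x,p+q}(h)-K|h|^2$ and $V(h)=\Delta_{y,p}(h)$ satisfy*

$$U(h)-V(h')\le\tfrac m2Q_{4\varpi}(h-h')\quad\text{for }|h|,|h'|\le r. \tag{5}$$

*Let $f,g$ be Borel functions on $B$, bounded in absolute value by a multiple of $|z|^2$, with $f\ge\Delta_{x,p+q}(j(x,\cdot))$ and $g\le\Delta_{y,p}(j(y,\cdot))$. Then there are $X,Y$ satisfying (3) with $\sigma=2K$ such that*

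$$F\Big(x,u(x),p+q,X,\int_Bf\,d\mu_x+T\Big)\le0\le F\Big(y,u(y),p,Y,\int_Bg\,d\mu_y-T\Big). \tag{6}$$

*Proof.* We have $|a_\perp+b_\perp|^2\le2|a_\perp|^2+2|b_\perp|^2$ and $(e\cdot(a+b))^2\ge\frac12(e\cdot a)^2-(e\cdot b)^2$. Since $4\varpi\le2$, it follows that

$$Q_{4\varpi}(a+b)\le2Q_\varpi(a)+2|b|^2. \tag{7}$$

Define

$$\hat U(\xi)=\max_{|h|\le r}\big(U(h)-2m|h-\xi|^2\big),\qquad\hat V(\zeta)=\min_{|h'|\le r}\big(V(h')+2m|h'-\zeta|^2\big).$$

Apply (5) and (7) with $a=\xi-\zeta$ and $b=(h-\xi)-(h'-\zeta)$. This gives

$$\hat U(\xi)-\hat V(\zeta)-mQ_\varpi(\xi-\zeta)\le0,$$

with equality at the origin because $U(0)=V(0)=0$. The functions $\hat U+2m|\cdot|^2$ and $-\hat V+2m|\cdot|^2$ are convex. So (AJ) gives points $\xi_i,\zeta_i\to0$ and matrices $X,Y$ satisfying (3) with $\sigma=2K$, such that

$$(D\hat U,D^2\hat U)(\xi_i)\to(0,X-2KI),\qquad(D\hat V,D^2\hat V)(\zeta_i)\to(0,Y).$$

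We prove the first inequality in (6). The second is symmetric, with $0$ in place of $K$ and $q$.

Let $h_i$ attain the maximum defining $\hat U(\xi_i)$. Then $D\hat U(\xi_i)=4m(h_i-\xi_i)$, so $h_i\to0$. For large $i$ and $|h|\le r/2$, the point $h_i+h$ is admissible in the maxima defining $\hat U(\xi_i+h)$ and $\hat U(\xi_i)$. Hence

$$U(h_i+h)-U(h_i)\le\min\big\{\hat U(\xi_i+h)-\hat U(\xi_i),\ D\hat U(\xi_i)\cdot h+2m|h|^2\big\}. \tag{8}$$

Put

$$x_i=x+h_i,\qquad p_i=p+q+2Kh_i+D\hat U(\xi_i),\qquad X_i=D^2\hat U(\xi_i)+(2K+\tfrac1i)I,$$

and let $f_i=\max\{f,\Delta_{x_i,p_i}(j(x_i,\cdot))\}$. Then $(x_i,p_i,X_i)\to(x,p+q,X)$, and $f_i\to f$ pointwise.

The second bound in (8) says that $\Delta_{x_i,p_i}(h)\le(2m+K)|h|^2$ for $|h|\le r/2$. Since $u$ and the $p_i$ are bounded, it follows that $|f_i|\le C'|z|^2$ on $B$, with $C'$ independent of $i$. Dominated convergence and the first part of (A4) give

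$$\int_Bf_i\,d\mu_{x_i}\to\int_Bf\,d\mu_x .$$

The first bound in (8) gives $\Delta_{x_i,p_i}(h)\le\frac12X_ih\cdot h$ for small $h$. Thus a quadratic polynomial with gradient $p_i$ and Hessian $X_i$ touches $u$ from above at $x_i$. Use it as a test function and let $\delta\to0$. By the monotonicity and continuity of $F$,

$$F\Big(x_i,u(x_i),p_i,X_i,\int_Bf_i\,d\mu_{x_i}+T\Big)\le0.$$

Now let $i\to\infty$. ∎

## 4. Proof of the theorem

### Step 1. Choice of the penalty

Fix $x_0$ with $x_0+B_{2\rho}\subset\Omega$. Put $A=\|u\|_\infty+1$ and $K=2A/\rho^2$. For $L>0$ let

$$M(L)=\max_{x,y\in\mathbb R^N}\big\{u(x)-u(y)-L|x-y|^\alpha-K|x-x_0|^2\big\}\in[0,2A].$$

Choose a maximum point $(x_L,y_L)$ and put $s_L=L|x_L-y_L|^\alpha$. Using this point as a competitor for $M(L/2)$ gives

$$s_L\le2\big(M(L/2)-M(L)\big).$$

The sum of $s_L$ over the $n$ values $L=2^{n+1},\dots,2^{2n}$ is therefore at most $4A$. So we can choose $L$ such that, writing $(x,y)=(x_L,y_L)$ and $t=|x-y|$,

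$$2^n\le L\le4^n,\qquad s:=Lt^\alpha\le4A/n. \tag{9}$$

We will show that $t=0$ once $n$ exceeds a threshold depending only on the quantities listed in the theorem. Then $M(L)\le0$, so

$$u(x_0)-u(y_0)\le4^n|x_0-y_0|^\alpha\quad\text{for all }y_0.$$

Exchanging $x_0$ and $y_0$ then proves the theorem.

Suppose that $t>0$. Below, the constants $C$, the meaning of "$n$ large", and the rate of every $o(1)$ as $n\to\infty$ depend only on the listed quantities. By (9), $s=o(1)$ and $t=o(1)$. Since $M(L)\ge0$, we have $|x-x_0|\le\rho$. Hence $x,y\in\Omega$ and $s,t<1$ for $n$ large. Put

$$e=\frac{x-y}t,\qquad m=\frac s{t^2},\qquad p=\frac{\alpha s}t\,e,\qquad q=2K(x-x_0).$$

Because $\alpha\le\beta$,

$$m\ge mt^{2-\beta}=Lt^{\alpha-\beta}\ge2^n. \tag{10}$$

### Step 2. Consequences of maximality

Define $U$ and $V$ as in the Lemma. Comparing $(x,y)$ with $(x+h,y+h')$ gives

$$U(h)-V(h')\le s\,G\Big(\frac{h-h'}t\Big),\qquad G(\xi)=|e+\xi|^\alpha-1-\alpha\,e\cdot\xi .$$

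For $\lambda\ge0$, concavity gives $\lambda^\alpha-1\le\frac\alpha2(\lambda^2-1)$ and $\lambda^\alpha-1\le\alpha(\lambda-1)$. Taking $\lambda=|e+\xi|$, we get $G(\xi)\le2\min(|\xi|^2,|\xi|)$. Therefore

$$U(h)-V(h')\le2m\min\big(|h-h'|^2,\ t|h-h'|\big)\quad\text{for all }h,h'. \tag{11}$$

Near $0$ we have $G(\xi)=\frac\alpha2|\xi_\perp|^2-\frac{\alpha(1-\alpha)}2(e\cdot\xi)^2+O(|\xi|^3)$. Put $\varpi=\alpha(1-\alpha)/8$. Then $\frac12Q_{4\varpi}$ exceeds the quadratic part of $G$ by a positive definite form. So there is $\nu=\nu(\alpha)\in(0,\frac12)$ such that

$$U(h)-V(h')\le\tfrac m2Q_{4\varpi}(h-h')\quad\text{for }|h-h'|\le2\nu t. \tag{12}$$

In particular, (5) holds with $r=\nu t$.

### Step 3. The nonlocal term

Write $j=j(x,z)$ and $j'=j(y,z)$. For $z\in B$ define

$$\Psi=2C_0^2\,m\min(|z|^2,t|z|),\qquad f=\max\{U(j),-\Psi\},\qquad g=\min\{V(j'),\Psi\}.$$

By (11) with $h'=0$ or $h=0$, we have $U(j)\le\Psi$ and $V(j')\ge-\Psi$. Thus $|f|,|g|\le\Psi$. If $f=-\Psi$ or $g=\Psi$, it follows that $f\le g$. Otherwise $f-g=U(j)-V(j')$. In either case, (11) and (A1) give

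$$f-g\le2m|j-j'|^2\le Cm\,t^{2\theta}|z|^2\quad\text{on }B. \tag{13}$$

Define $\eta\in(0,1)$ by $(1+4\varpi)(1-\eta)^2=1+2\varpi$, and let

$$\mathcal C=\{z:\ |j|\le\nu t,\ |e\cdot j|\ge(1-\eta)|j|\}.$$

On $\mathcal C$ we have $Q_{4\varpi}(j)\le-2\varpi|j|^2$ and $\Psi\ge2m|j|^2$. By (A1), $|z|\le C_0|j|$ and $|j'-j|\le C_0^2t^\theta|j|$. So for $n$ large, $\mathcal C\subset B$, and on $\mathcal C$ we also have $|j'|\le2\nu t$ and $Q_{4\varpi}(j')\le0$.

Applying (12) to the pairs $(j,0)$ and $(0,j')$ gives $U(j)\le-\varpi m|j|^2$ and $V(j')\ge0$ on $\mathcal C$. Hence

$$f-g\le-\varpi m|j|^2\quad\text{on }\mathcal C. \tag{14}$$

Now apply the Lemma to the functions $f+K|j|^2$ and $g$. It gives $X,Y$ satisfying (3) with $\sigma=2K$, such that

$$F(x,u(x),p+q,X,l_1)\le0\le F(y,u(y),p,Y,l_2), \tag{15}$$

where $l_1=\int_B(f+K|j|^2)\,d\mu_x+T$ and $l_2=\int_Bg\,d\mu_y-T$.

Use $|g|\le\Psi$, then (14) on $\mathcal C$ and (13) on $B\setminus\mathcal C$. With (A2)–(A4), this gives

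$$\begin{aligned}
l_1-l_2&\le\int_B(f-g)\,d\mu_x+\int_B\Psi\,d|\mu_x-\mu_y|+C\\
&\le mt^{2-\beta}\big(-c_1+Ct^{2\theta+\beta-2}+C\omega(t)\big)+C,
\end{aligned}$$

where $c_1=\varpi\,c(\eta)\,\nu^{2-\beta}>0$. By (10) and the assumption $2\theta+\beta>2$,

$$l_1-l_2\le mt^{2-\beta}\big(-c_1+o(1)\big). \tag{16}$$

### Step 4. The contradiction

Take $R=\max(A,2K\rho)$ in (H). For $n$ large we have $t\le r_0$, $m>m_0$ and $l_1\le l_2$. So (H) and (15) give

$$0\le\Lambda_1(x)H_1+\Lambda_2(x)H_2. \tag{17}$$

In (3), take $(\xi,\zeta)=(e,-e)$, and then let $\xi=\zeta$ run through an orthonormal basis of $e^\perp$. Summing gives $\operatorname{Tr}(X-Y)\le-8\varpi m+2NK$. Since $|p|\le s/t$, (9) and (10) yield

$$\frac{H_1}m\le-8\varpi+\omega_F(t)+s^{1+\tau}+s+\frac Cm=-8\varpi+o(1).$$

Similarly, $t^\tau|p|^{k+\tau}+C_F|p|^k\le(1+C_F)\,t^{-k}s^\gamma$. Since $mt^{2-\beta}=st^{-\beta}$, (10) and (16) yield

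$$\frac{H_2}{mt^{2-\beta}}\le-c_1+(1+C_F)\,t^{\beta-k}s^{\gamma-1}+o(1).$$

It remains to check that $t^{\beta-k}s^{\gamma-1}=o(1)$. If $\gamma\ge1$, both exponents are nonnegative, and the assumption on $k$ makes at least one of them positive. If $\gamma<1$, then (4) gives

$$t^{\beta-k}s^{\gamma-1}\le(t^\alpha/s)^{1-\gamma}=L^{\gamma-1}=o(1).$$

Thus $H_1<0$ and $H_2<0$ for $n$ large, which contradicts (17). Hence $t=0$, and the theorem is proved. ∎

## 5. The two theorems of [BCI]

**Theorem 1 of [BCI].** Here $j(x,z)=z$, so (A1) is trivial. Their first hypothesis on the measures is (A2) together with (A3). Their other two hypotheses state that, for $t=|x-y|$ and all $\delta\in(0,1)$,

$$\int_{B_\delta}|z|^2\,d|\mu_x-\mu_y|\le\omega_\mu(t)\,\delta^{2-\beta},\qquad\int_{B\setminus B_\delta}|z|\,d|\mu_x-\mu_y|\le\omega_\mu(t)\,\delta^{1-\beta}.$$

When $\beta=1$, the factor $\delta^{1-\beta}$ is replaced by $|\ln\delta|$, and they assume $\omega_\mu(t)|\ln t|\to0$.

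Taking $\delta=\frac12$ gives the first part of (A4), and taking $\delta=t$ gives the second. The modulus is $\omega=3\omega_\mu$ if $\beta\ne1$, and $\omega(t)=3\omega_\mu(t)(1+|\ln t|)$ if $\beta=1$. Their conditions on $\theta$ and $k$ imply ours. Cases (a) and (b) now give part (i) of their theorem, and case (c) gives part (ii), with the stated dependence of the constants.

**Theorem 2 of [BCI].** Here $\mu_x=\mu$, so (A4) is trivial. Their hypotheses give (A1)–(A3) and (H), with $\theta$ the smaller of their two exponents $\theta,\tilde\theta$. They also assume that

$$\int_{B\setminus B_\delta}|z|\,d\mu\le C\delta^{1-\beta}\quad\text{for small }\delta, \tag{18}$$

with $|\ln\delta|$ in place of $\delta^{1-\beta}$ when $\beta=1$. For $\beta\ge1$, case (a) gives their conclusion without (18).

For $\beta<1$, their statement is vacuous as printed: letting $\delta\to0$ in (18) forces $\mu(B\setminus\{0\})=0$, contrary to (A3). Our theorem does not need (18), and gives the exponents (b) and (c) in this case. The larger range $\alpha<\beta$ printed in their Theorem 2 is false without (18), because (b) is optimal, as the next example shows.

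**Example.** Let $0<k<\beta<1$ and $\frac{\beta-k}{1-k}<a<\beta$. Take $\Omega=(-1,1)$, $j(x,z)=z$ and $\mu=|z|^{-1-\beta}dz$. Let $w(x)=\operatorname{sgn}(x)|x|^a$. By symmetry and scaling there is a constant $c$ such that, for $x\ne0$,

$$\mathcal I[x,w]=c\operatorname{sgn}(x)|x|^{a-\beta}=b(x)|w'(x)|^k,\qquad b(x)=c\,a^{-k}\operatorname{sgn}(x)|x|^{a(1-k)-(\beta-k)}.$$

The function $b$ is continuous, by the choice of $a$.

Let $u$ be the bounded continuous function that equals $w$ on $[-2,2]$ and is constant on each remaining half-line. Then $\psi(x)=\mathcal I[x,u-w]$ is bounded and continuous on $\Omega$, and

$$-\mathcal I[x,u]+b(x)|u'|^k+\psi(x)=0$$

holds classically in $\Omega\setminus\{0\}$. No $C^2$ function touches $u$ at $0$ from either side, so $u$ is a viscosity solution in $\Omega$.

Conditions (A1)–(A4) hold, and (H) holds with $\Lambda_1=0$, $\Lambda_2=1$, $\theta=1$ and $C_F=2\sup_\Omega|b|$. However, $u$ is not $C^{0,\alpha}$ near $0$ for any $\alpha>a$, and $a$ can be taken arbitrarily close to $\frac{\beta-k}{1-k}$.
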